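# Exponential stability of port-Hamiltonian systems: a short proof by exchanging two kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trostorff and Waurick proved that a one-dimensional port-Hamiltonian system with uniformly bounded fundamental matrices is exponentially stable exactly when a family of boundary matrices has uniformly bounded inverses. We show that, after one substitution, these two conditions are the same inequality with two operators interchanged. Both implications then follow from one two-line lemma, and the resolvent equation is never solved. A separate final section gives a short proof of the recent criterion of Kuettler and Waurick, which needs no bound on the fundamental matrices.

## 1. The theorem and its known proofs

Let $a<b$. The data are:

- $d\times d$ matrices $P_0=-P_0^*$ and $P_1=P_1^*$, with $P_1$ invertible;
- a measurable Hermitian matrix function $\mathcal H$ on $(a,b)$ with $0<m\le \mathcal H\le M$ almost everywhere;
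- a $d\times 2d$ matrix $W=(W_1\ \ W_2)$ of rank $d$.

Let $X=L^2(a,b;\mathbb C^d)$ with inner product $\langle u,v\rangle_X=\int_a^b v^*\mathcal Hu\,dx$, and define

$$
Au=P_1(\mathcal Hu)'+P_0\mathcal Hu,\qquad
\operatorname{dom}A=\Big\{u\in X:\ \mathcal Hu\in H^1,\ \ W\begin{pmatrix}(\mathcal Hu)(b)\\ (\mathcal Hu)(a)\end{pmatrix}=0\Big\},
$$

where $H^1=H^1(a,b;\mathbb C^d)$. We assume throughout that $A$ generates a contraction semigroup $(e^{\tau A})_{\tau\ge0}$. The matrices may be complex. The real case is included, because complexification does not change $\|e^{\tau A}\|$.

For $t\in\mathbb R$, let $\Phi_t$ be the Lipschitz matrix solution of

$$
P_1\Phi_t'=(it\mathcal H^{-1}-P_0)\Phi_t,\qquad \Phi_t(a)=I, \tag{1}
$$

and put

$$
T_t=W\begin{pmatrix}\Phi_t(b)\\ I\end{pmatrix}=W_1\Phi_t(b)+W_2 .
$$

We write $|\cdot|$ for Euclidean and matrix norms, and $\|\cdot\|_p$ for unweighted $L^p$ norms.

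**Theorem 1** (Trostorff–Waurick [TW, Theorem 1.2, stated in full as Theorem 3.5]). *Assume*

$$
\sup_{t\in\mathbb R}\|\Phi_t\|_\infty<\infty. \tag{B}
$$

*Then the following are equivalent.*

*(i) The semigroup $(e^{\tau A})_{\tau\ge0}$ is exponentially stable.*

*(ii) Every $T_t$ is invertible, and $\sup_{t\in\mathbb R}|T_t^{-1}|<\infty$.*

### Earlier work

The proof in [TW, Section 3] applies the Gearhart–Prüss theorem, solves the resolvent equation explicitly, and estimates the solution to obtain (ii)⇒(i). The converse is a separate, longer argument. It first proves that $T_t$ is invertible, and then obtains the uniform bound by contradiction. That step uses a sequence of frequencies, the uniform boundedness principle, and a specially constructed sequence of right-hand sides.

Arora, Schwenninger, Vukusic and Waurick [ASVW, Section 2] turn this into direct estimates in both directions between $\|(it-A)^{-1}\|$ and $|T_t^{-1}|$. They keep the resolvent formula, the special right-hand side and the two separate arguments. Waurick and Zwart [WZ] show that invertibility of all $T_t$ characterises strong stability, and quote Theorem 1 from [TW].

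Kuettler and Waurick [KW] characterise exponential stability without (B), by a different matrix condition. Their theorem yields (ii)⇒(i). As they remark, it does not directly yield (i)⇒(ii). They also give a variant of Theorem 1 under a weaker hypothesis. I have not examined that variant, and the comparisons here do not cover it.

### What is new

The contribution is the proof in Section 2. It puts (i) and (ii) into the symmetric forms (I) and (II) below, so that one argument proves both implications. It uses no resolvent formula, no special right-hand sides, no separate proof of invertibility, and no sequences or compactness.

No result of the papers above is assumed. The only semigroup input is the Gearhart–Prüss criterion, which the earlier proofs also use. Its short proof is included in Section 3.

Two ingredients are shared with [TW]. Identity (3) is their Lemma 3.2, proved here in one line. Our substitution is the one underlying variation of constants.

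Sections 4 and 5 contain extensions and are not needed for Theorem 1.

## 2. Proof of Theorem 1

The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds, with constants independent of $t\in\mathbb R$ and of the functions or vectors involved. The Gearhart–Prüss criterion (Section 3) says that (i) is equivalent to

$$
\|u\|_X\lesssim\|(it-A)u\|_X\qquad(u\in\operatorname{dom}A). \tag{2}
$$

**Lemma 2** (exchange of kernels). *Let $F\colon V\to Y$ and $G\colon V\to Z$ be bounded linear maps between normed spaces, and let $J$ be a bounded right inverse of $G$. If $\|w\|\le c\|Fw\|$ on $\ker G$, then*

$$
\|w\|\le(1+c\|F\|)\,\|J\|\,\|Gw\|\quad\text{on }\ker F .
$$

*Proof.* Let $Fw=0$ and put $e=JGw$. Then $w-e\in\ker G$, so
$\|w\|\le\|e\|+\|w-e\|\le\|e\|+c\|Fe\|\le(1+c\|F\|)\|J\|\|Gw\|$. ∎

This is a form of the classical symmetry of the gap between two subspaces; compare [K, Chapter IV, §4].

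**Step 1: the two conditions mirror each other.** The matrix $it\mathcal H^{-1}-P_0$ is skew-Hermitian, so (1) gives $(\Phi_t^*P_1\Phi_t)'=0$. Hence

$$
\Phi_t^*P_1\Phi_t=P_1,\qquad\text{that is,}\qquad \Phi_t^{-1}=P_1^{-1}\Phi_t^*P_1. \tag{3}
$$

Thus each $\Phi_t^{-1}$ is Lipschitz, and these inverses are uniformly bounded by (B).

Substitute $u=\mathcal H^{-1}\Phi_tw$. Then $u\in\operatorname{dom}A$ if and only if $w\in H^1$ and $\Gamma_tw=0$, where

$$
\Gamma_tw:=W\begin{pmatrix}\Phi_t(b)w(b)\\ w(a)\end{pmatrix}.
$$

For such $u$, the product rule and (1) give

$$
(it-A)u=-P_1\Phi_tw'. \tag{4}
$$

Therefore $\|u\|_X\asymp\|w\|_2$ and $\|(it-A)u\|_X\asymp\|w'\|_2$. So (2) says that $\|w\|_2\lesssim\|w'\|_2$ on $\ker\Gamma_t$. Adding $\|w'\|_2$ to both sides, we see that (i) is equivalent to

$$
\|w\|_{H^1}\lesssim\|w'\|_2\qquad\text{whenever }\Gamma_tw=0. \tag{I}
$$

Since $T_t$ is a square matrix, (ii) says that $|\xi|\lesssim|T_t\xi|$ for $\xi\in\mathbb C^d$. On the constant function $w\equiv\xi$ we have $\Gamma_tw=T_t\xi$. So (ii) is equivalent to

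$$
\|w\|_{H^1}\lesssim|\Gamma_tw|\qquad\text{whenever }w'=0. \tag{II}
$$

**Step 2: exchange the kernels.** The derivative $\partial\colon H^1\to L^2$ and the maps $\Gamma_t\colon H^1\to\mathbb C^d$ are bounded uniformly in $t$. They also have right inverses that are bounded uniformly in $t$:

- For $\partial$, send $g$ to $x\mapsto\int_a^xg$.
- For $\Gamma_t$, send $z$ to the affine function with $w(b)=\Phi_t(b)^{-1}p$ and $w(a)=q$, where $\binom pq=W^*(WW^*)^{-1}z$.

Lemma 2 with $(F,G)=(\partial,\Gamma_t)$ gives (I)⇒(II). Lemma 2 with $(F,G)=(\Gamma_t,\partial)$ gives (II)⇒(I). This proves Theorem 1. ∎

## 3. The Gearhart–Prüss criterion

This section is not new. The result goes back to Gearhart [G] and Prüss [P]. The cut-off argument is a simple case of Wei's [We, Section 2]; see also Helffer and Sjöstrand [HS].

**Proposition 3.** *Let $A$ generate a contraction semigroup on a complex Hilbert space. The semigroup is exponentially stable if and only if there is $c>0$ such that $\|u\|\le c\|(it-A)u\|$ for all $t\in\mathbb R$ and $u\in\operatorname{dom}A$.*

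*Proof.* Suppose the semigroup is exponentially stable. Integrating the derivative of $e^{-it\tau}e^{\tau A}u$ gives

$$
u=\int_0^\infty e^{-it\tau}e^{\tau A}(it-A)u\,d\tau ,
$$

so $c=\int_0^\infty\|e^{\tau A}\|\,d\tau$ works.

Conversely, let $u\in\operatorname{dom}A$ and $L>0$. On $[0,L]$ put

$$
z(\tau)=\sin(\pi\tau/L)\,e^{\tau A}u,\qquad g(\tau)=\frac\pi L\cos(\pi\tau/L)\,e^{\tau A}u,
$$

and extend both functions by zero. Then $z$ is continuous in the graph norm, $z(0)=z(L)=0$, and $z'-Az=g$ on $(0,L)$. Their Fourier transforms therefore satisfy $\hat z(t)\in\operatorname{dom}A$ and $(it-A)\hat z(t)=\hat g(t)$. Hence $\|\hat z(t)\|\le c\|\hat g(t)\|$.

Since $\|e^{\tau A}u\|$ is non-increasing, Plancherel's theorem gives

$$
\frac L2\|e^{LA}u\|^2\le\int_0^L\|z\|^2\,d\tau\le c^2\int_0^L\|g\|^2\,d\tau\le\frac{c^2\pi^2}{2L}\|u\|^2 .
$$

By density, $\|e^{LA}\|\le\pi c/L$. This is less than $1$ for $L>\pi c$, and the semigroup law gives exponential decay. ∎

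## 4. Two by-products

**Resolvent growth.** Section 2 treats each frequency separately, and the constant in Lemma 2 is affine in $c$. So if (B) holds and $i\mathbb R\subset\rho(A)$, the same proof gives

$$
1+\|(it-A)^{-1}\|\asymp1+|T_t^{-1}| .
$$

Up to the values of the constants, these are the two resolvent estimates of [ASVW, Section 2].

**A weaker hypothesis.** Theorem 1 remains true if (B) is replaced by

$$
\sup_t\big(\|\Phi_t\|_2+|\Phi_t(b)|\big)<\infty .
$$

In view of the variant in [KW], I claim no priority for this statement.

To prove it, note that $\Phi_t^{-1}$ satisfies the same kind of bound by (3). Give $H^1$ the norm $N_t(w)=\|\Phi_tw\|_2+\|\Phi_tw'\|_2$, and replace $\partial$ by $\Phi_t\partial$. The Sobolev and Cauchy–Schwarz inequalities give

$$
\|w\|_\infty\lesssim\|w\|_1+\|w'\|_1\lesssim N_t(w)\lesssim\|w\|_\infty+\|\Phi_tw'\|_2 . \tag{5}
$$

By (2) and (4), condition (i) says that $N_t(w)\lesssim\|\Phi_tw'\|_2$ on $\ker\Gamma_t$. By (5), condition (ii) says that $N_t(w)\lesssim|\Gamma_tw|$ on the constants, which form $\ker(\Phi_t\partial)$.

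Again by (5), both operators are uniformly bounded. So are their right inverses, namely $g\mapsto\int_a^x\Phi_t^{-1}g$ and the affine interpolation of Step 2. Lemma 2 now applies in both directions.

## 5. The criterion without (B)

We now drop (B) and put

$$
D=W_1P_1^{-1}W_1^*-W_2P_1^{-1}W_2^* .
$$

This is twice the matrix in condition (WB) of [TW]. Our standing assumption that $A$ generates a contraction semigroup is equivalent to $D\ge0$ [JZ, Theorem 7.2.4].

**Theorem 4** (Kuettler–Waurick [KW], rewritten in terms of $D$). *The semigroup is exponentially stable if and only if every $T_t$ is invertible and*

$$
\sup_{t\in\mathbb R}\int_a^b\big|\Phi_t(x)\,T_t^{-1}D^{1/2}\big|^2\,dx<\infty .
$$

We take two ideas from [KW]: factorising the Hermitian part of the resolvent, and combining two singular vectors as $p\pm iq$. Their proof also uses a normal form for the boundary conditions, a computation of $A^*$, and a differentiable path of unitary matrices. The proof below avoids all three. Their matrix quantity equals $\|E_t\|$ below, since the square of each is $\|R_t+R_t^*\|$.

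*Proof.* **Step 1: the resolvent.** Identities (3) and (4) do not use (B). For $f\in X$ put $h=\int_a^b\Phi_t^*f\,dx$, and write $u=\mathcal H^{-1}\Phi_tw$. The equation $(it-A)u=f$ is equivalent to $P_1w'=-\Phi_t^*f$ together with $\Gamma_tw=0$. The first condition gives $w(a)=w(b)+P_1^{-1}h$, so the problem becomes

$$
P_1w'=-\Phi_t^*f,\qquad T_tw(b)=-W_2P_1^{-1}h. \tag{6}
$$

If some $T_t$ is singular, then $it$ is an eigenvalue of $A$, and both conditions of the theorem fail. So assume that every $T_t$ is invertible. Then (6) has a unique solution, and for each $t$ the map $f\mapsto w$ is bounded from $X$ to $H^1$. Hence $R_t=(it-A)^{-1}$ exists. It is compact, because $H^1$ embeds compactly in $L^2$.

**Step 2: its Hermitian part.** Put $y=(T_t^*)^{-1}h$ and $k=W_2^*y$, so that $h-k=\Phi_t(b)^*W_1^*y$. By (6), $h^*w(b)=-k^*P_1^{-1}h$. Therefore

$$
\begin{aligned}
2\operatorname{Re}\langle f,R_tf\rangle_X
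&=2\operatorname{Re}\int_a^bw^*\Phi_t^*f\,dx
=w(a)^*P_1w(a)-w(b)^*P_1w(b)\\
&=h^*P_1^{-1}h+2\operatorname{Re}\,h^*w(b)\\
&=(h-k)^*P_1^{-1}(h-k)-k^*P_1^{-1}k=y^*Dy .
\end{aligned}
$$

The last equality uses $\Phi_t(b)P_1^{-1}\Phi_t(b)^*=P_1^{-1}$, which follows from (3).

Define $E_t\colon\mathbb C^d\to X$ by $E_tz=\mathcal H^{-1}\Phi_tT_t^{-1}D^{1/2}z$. Then $E_t^*f=D^{1/2}y$, so $R_t+R_t^*=E_tE_t^*$. For maps defined on $\mathbb C^d$, the operator and Hilbert–Schmidt norms differ by a factor of at most $\sqrt d$. Thus

$$
\|R_t+R_t^*\|=\|E_t\|^2\asymp\int_a^b\big|\Phi_tT_t^{-1}D^{1/2}\big|^2\,dx. \tag{7}
$$

**Step 3: the Hermitian part controls the resolvent.** Fix $t$ and let $s=1/\|R_t\|$. Since $R_t$ is compact, there are unit vectors $p,q\in X$ with $sR_tp=q$ and $sR_t^*q=p$. The resolvent identity and its adjoint give

$$
R_{t\pm s}(I\pm isR_t)=R_t,\qquad R_{t\pm s}^*(I\mp isR_t^*)=R_t^* .
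$$

Apply the first identity to $p$ and the second to $q$. With $v_\pm=p\pm iq$, we obtain $sR_{t\pm s}v_\pm=q$ and $sR_{t\pm s}^*v_\pm=\pm ip$. Adding these gives

$$
s\,(R_{t\pm s}+R_{t\pm s}^*)\,v_\pm=\pm i\,v_\mp .
$$

Choose the sign for which $\|v_\mp\|\ge\|v_\pm\|$. Then $v_\mp\ne0$, because $v_++v_-=2p$. It follows that $\|R_{t\pm s}+R_{t\pm s}^*\|\ge1/s=\|R_t\|$. Consequently

$$
\sup_t\|R_t\|\le\sup_t\|R_t+R_t^*\|\le2\sup_t\|R_t\| .
$$

Together with (7) and Proposition 3, this proves the theorem. ∎
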